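\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Real}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the microlocal partition of energy]
{A short proof of the microlocal partition of energy for fractional-type dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of H.~Yang's theorem that, for a fractional-type
dispersive equation, the microlocal energy outside the cone
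$|x|=|t\nabla P(\xi)|$ tends to a quarter of the total energy. The sharp
truncation is bounded on $L^2$ by a local energy inequality for an ordinary
differential operator. The limit then comes from a Fresnel integral over a
half-space. The argument also covers the half-Klein--Gordon equation, with no
cut-off in frequency.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Consider a finite energy solution of the linear wave equation in odd
dimension. Its energies in the region $|x|>|t|$ at times $t$ and $-t$ add up,
as $t\to+\infty$, to the total energy. This was proved by Duyckaerts, Kenig and
Merle \cite{DKM1,DKM2}. In even dimension a correction term appears, see
C\^ote, Kenig and Schlag \cite{CKS}.

Delort \cite{Delort} obtained a statement valid in every dimension by
truncating solutions of the half-wave equation in phase space. He also treated
the Schr\"odinger equation. There the cone becomes $|x|=|t\xi|$, and the two
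truncated energies add up in the limit to half of the total.

Yang \cite{Yang} extended the latter result to a class of equations
\begin{equation}\tag{E}\label{eq_E}
\Big(\frac{\partial_t}{i}-P(D_x)\Big)u=0,\qquad u|_{t=0}=u_0\in L^2(\R^d),
\end{equation}
which includes the linearized gravity and capillary water-wave equations. The
limits at $+\infty$ and $-\infty$ are computed separately in \cite{Yang}, and
three regimes appear according to the width of the truncation. Our purpose is
to give a short, self-contained proof of that theorem. Numbered references to
\cite{Yang}, and our comments on it, concern the arXiv version.

\subsection{Main results}

Let $d\ge1$, and let $P$ be real, radial and smooth on $\R^d\setminus\{0\}$. We
write $P',P''$ for its derivatives with respect to $\rho=|\xi|$, and assume that
for some $K\ge1$
\begin{equation}\tag{D}\label{hyp}
\begin{aligned}
&P'(\rho)>0\ \text{ and }\ P''(\rho)\neq0 &&\text{for all }\rho>0,\\
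&|P''(\rho)|\le K|P''(\rho')| &&\text{whenever }\tfrac12\le\rho/\rho'\le2.
\end{aligned}
\end{equation}
The sign of $P''$ is denoted by $\sigma\in\{1,-1\}$. For
$\chi\in C_c^\infty(\R^d)$, $\delta\in\R$ and $t\ne0$, put
\begin{gather*}
a_{\chi,\delta}(t,x,\xi)
=\chi\Big(\frac{x+t\nabla P(\xi)}{|t|^{\frac12+\delta}}\Big)
\one_{|x|>|t|P'(|\xi|)},\\
E_{\chi,\delta}(u_0,t)
=\big\|\Op(a_{\chi,\delta}(t))\,e^{itP(D_x)}u_0\big\|_{L^2}^2 .
\end{gather*}
For $\rho>0$ and $\omega\in\mathbb{S}^{d-1}$, put
\[
G_\chi(\rho,\omega)=\frac1{(2\pi)^d}\bigg|\int_0^\infty\!\!\int_{y\cdot\omega=0}
e^{i\frac{\sigma r^2+|y|^2}{2}}
\chi\Big(\sqrt{|P''(\rho)|}\,r\omega+\sqrt{\rho^{-1}P'(\rho)}\,y\Big)
\,dy\,dr\bigg|^2 .
\]

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{Yang}}]\label{thm_main}
Suppose that $P$ satisfies \eqref{hyp}, that $\chi\in C_c^\infty(\R^d)$ is real
with $\chi(0)=1$, and that $u_0\in L^2(\R^d)$.

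\textup{(i)} For $\delta<0$,
\[ \lim_{t\to\pm\infty}E_{\chi,\delta}(u_0,t)=0. \]

\textup{(ii)} For $\delta=0$,
\[
\lim_{t\to\pm\infty}E_{\chi,\delta}(u_0,t)=\frac1{(2\pi)^d}
\int G_\chi(\rho,\mp\omega)\,|\hat u_0(\rho\omega)|^2\rho^{d-1}\,d\rho\,d\omega .
\]

\textup{(iii)} For $0<\delta<\frac12$,
\[ \lim_{t\to\pm\infty}E_{\chi,\delta}(u_0,t)=\frac14\|u_0\|_{L^2}^2. \]
\end{theorem}

\begin{remark}
The hypothesis $(\mathrm{H}_{p_0,p_1})$ of \cite{Yang} asks that $P'$ be
positive and monotone, that
\[
|P'(\rho)-P_j|\sim\rho^{p_j},\qquad |P''(\rho)|\sim\rho^{p_j-1}
\]
near $0$ (for $j=0$) and near $\infty$ (for $j=1$), and that the higher
derivatives obey matching bounds. Monotonicity is used there in the strict sense
$P''\neq0$ (see \cite[Proposition 4.1]{Yang}), and we read it in the same way.
It then implies \eqref{hyp}, for any $p_j$ and $P_j$. Theorem~1.1 of
\cite{Yang} assumes in addition that $P_0=P_1=0$, and that $\chi$ is radial in
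(iii). Neither assumption is needed here.

Weak monotonicity would not be enough. If $d=1$ and $P'$ is constant on an
interval of $]0,\infty[$ containing the support of $\hat u_0$, the solution is a
travelling wave. For $-\frac12<\delta<0$ the limit at $+\infty$ is then
$\int_{x<0}|u_0|^2dx$.
\end{remark}

\begin{remark}
In \cite{Yang}, (ii) is written with $G_\chi(\rho,\omega)$ for both signs of
time. This is the same formula when $\chi$ is even, in particular for the radial
$\chi$ used in the proof given there. For general $\chi$ the sign $\mp$ is
required. Indeed, let $d=1$ and $\hat u_0\in C_c^\infty(]0,\infty[)$. For large
$t>0$ the energy involves only the values of $\chi$ on $]-\infty,0[$, whereas
$G_\chi(\rho,1)$ involves only its values on $]0,\infty[$.
\end{remark}

Most of the proof consists in establishing the following bound.

\begin{theorem}\label{thm_bound}
Let $\phi:\,]0,\infty[\,\to\,]0,\infty[$ be of class $C^1$, with
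$0<|\phi'(\rho)|\le K|\phi'(\rho')|$ whenever $\frac12\le\rho/\rho'\le2$. Then
\[
\big\|\Op(\one_{|x|>\phi(|\xi|)})\big\|_{\mathcal{L}(L^2)}\le C(d,K).
\]
\end{theorem}

With $\phi=|t|P'$ this contains \cite[Theorem 1.8]{Yang}. When $P_0,P_1>0$,
Theorems 1.4 and 1.8 of \cite{Yang} carry a time-dependent cut-off in frequency,
and Section~2 of that paper leaves open whether it is necessary. The two
theorems above show that it is not. They apply, for example, to
$P(\xi)=\langle\xi\rangle$. Since the cut-off is a Fourier multiplier tending
strongly to the identity, \cite[Theorem 1.4]{Yang} follows as well, with the
same sign in (ii). We do not discuss the variants \cite[Theorems 1.6 and
1.9]{Yang}.

\subsection{Relation to the earlier proof}

The only earlier proof we know is that of \cite{Yang}, which builds on
\cite{Delort}. For the uniform bound, it splits the symbol into several regions
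and applies the Calder\'on--Vaillancourt theorem, the Cotlar--Stein lemma and an
estimate for oscillatory integrals on the sphere. For the limit (iii), it
expands the squared norm, applies stationary phase with parameters in the
angular variables, and adapts Delort's analysis of a singular triple integral.

We use none of these steps. Apart from Plancherel's theorem, we quote only the
Hardy--Littlewood maximal theorem and the decomposition into spherical
harmonics. The uniform bound rests on one integration by parts,
\eqref{eq_energy}. The limit is computed before squaring, and $\frac14$ appears
as the square of the factor $\frac12$ in a Fresnel integral over a half-space.

Three ideas are retained from \cite{Delort,Yang}: the reduction to regular data
through a uniform bound, the dyadic decomposition in frequency, and the covering
of the curve $|x|=\phi(|\xi|)$ by small rectangles. The other tools are
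classical. The treatment of lacunary partial sums goes back to Kolmogorov
\cite{Kolmogorov}. The identity in \eqref{eq_energy} is the IMS localization
formula \cite[Chapter 3]{CFKS}, and \eqref{eq_resolvent} is the usual geometric
resolvent identity. The Fourier expansion of $\chi$ is a standard device for
Schur multipliers, and Section \ref{sect_limit} is stationary phase with a
critical point on the boundary. Our contribution is to combine these tools on
rectangles whose size depends on the angular momentum.

\begin{remark}
This dependence accounts for the points where $x\perp\xi$. For $d\ge2$, the
operator on $L^2(\mathbb{S}^{d-1})$ with kernel $e^{i\lambda\omega\cdot\theta}$
has eigenvalues $(2\pi)^{d/2}i^n\lambda^{1-d/2}J_{n+d/2-1}(\lambda)$, and the
Bessel function satisfies $J_\nu(\nu)\sim\nu^{-1/3}$ for large $\nu$
\cite[\S8.2]{Watson}. So the bound $O(\lambda^{-(d-1)/2})$ of
\cite[Lemma A.8]{Yang} fails for the amplitude $1$, which that statement allows.
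Theorem \ref{thm_bound} gives the resulting Propositions 2.1 and 2.2 of
\cite{Yang} without this lemma.
\end{remark}

\subsection{Plan of this paper}

Section \ref{sect_bound} proves Theorem \ref{thm_bound} and the uniform
boundedness of $\Op(a_{\chi,\delta}(t))$. Section \ref{sect_limit} computes the
three limits and completes the proof of Theorem \ref{thm_main}.

\subsection{Notations and conventions}

We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For a bounded Borel symbol
$a$ and $\hat f\in L^1\cap L^2$,
\[
\Op(a)f(x)=\frac1{(2\pi)^d}\int e^{ix\cdot\xi}a(x,\xi)\hat f(\xi)\,d\xi .
\]
Operator bounds are proved for such $f$, and the operators are then extended to
$L^2$ by continuity. The norm $\|\cdot\|$ is the $L^2$ norm or the associated
operator norm. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for
$A\lesssim B\lesssim A$. In Section \ref{sect_bound}, $C$ depends only on $d$
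and $K$. Finally, $q_+=\max(q,0)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. When
$d=1$, an integral over $\{y\cdot\omega=0\}$ means evaluation at $y=0$.

\section{\texorpdfstring{$L^2$}{L2}-boundedness of the truncation operators}
\label{sect_bound}

In this section we prove Theorem \ref{thm_bound}. We first record the
consequence needed later.

\begin{proposition}\label{prop_bound}
Under \eqref{hyp}, $\|\Op(a_{\chi,\delta}(t))\|\lesssim\|\hat\chi\|_{L^1}$ for
all $t\neq0$ and $\delta\in\R$.
\end{proposition}

\begin{proof}
Let $\lambda=|t|^{\frac12+\delta}$. Fourier inversion for $\chi$ gives
\[
\Op(a_{\chi,\delta}(t))=\frac1{(2\pi)^d}\int\hat\chi(\zeta)\,
e^{i\zeta\cdot x/\lambda}\,\Op(\one_{|x|>|t|P'(|\xi|)})\,
e^{it\zeta\cdot\nabla P(D_x)/\lambda}\,d\zeta .
\]
Both exponentials are unitary. Theorem \ref{thm_bound} applies to $\phi=|t|P'$,
with the same $K$ for all $t$.
\end{proof}

\subsection{Reduction to one annulus and one spherical harmonic}

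Put
\[
A=\Op(\one_{|x|>\phi(|\xi|)}),\qquad S_k=\one_{|D_x|<2^k},\qquad
A_k=A(S_{k+1}-S_k)\qquad(k\in\mathbb{Z}).
\]
Since $\phi$ is monotone, the set $\{\rho:\phi(\rho)<|x|\}$ has the form
$]0,R[$ or $]R,\infty[$. If $2^k\le R<2^{k+1}$, then $Af(x)-A_kf(x)$ equals
$S_kf(x)$ or $f(x)-S_{k+1}f(x)$. If $R\in\{0,\infty\}$, then $Af(x)$ equals $0$
or $f(x)$. Hence
\begin{equation}\label{eq_dyadic}
|Af|\le|f|+\sup_k|S_kf|+\Big(\sum_k|A_kf|^2\Big)^{1/2}.
\end{equation}
With $\Gamma_k=e^{4^{-k}\Delta}$, we have
\[
\sup_k|S_kf|\le\sup_k|\Gamma_kf|+\Big(\sum_k|(S_k-\Gamma_k)f|^2\Big)^{1/2}.
\]
The first term is dominated by the Hardy--Littlewood maximal function, so its
norm is $\lesssim\|f\|$ \cite[Chapters I and III]{Stein}. The same bound holds
for the second by Plancherel's theorem, because
$\sum_k|\one_{|\xi|<2^k}-e^{-4^{-k}|\xi|^2}|^2\lesssim1$.

The projections $S_{k+1}-S_k$ are mutually orthogonal, so by \eqref{eq_dyadic}
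it suffices to bound the $A_k$ uniformly. A dilation turns $A_k$ into the
operator $A_0$ associated with $2^k\phi(2^k\cdot)$, and this function has the
same constant $K$. We are left with proving
\begin{equation}\label{eq_goal}
\|A_0\|\lesssim1 .
\end{equation}

Let $N=|\phi'(1)|$. Then
\begin{equation}\label{eq_phi}
|\phi'|\sim N\quad\text{and}\quad\phi\gtrsim N\qquad\text{on }[\tfrac12,4].
\end{equation}
The second estimate holds because $\phi(\rho)$ exceeds the integral of $|\phi'|$
over $[\rho/2,\rho]$ if $\phi$ increases, and over $[\rho,2\rho]$ if $\phi$
decreases.

We first dispose of bounded $N$. If $|x|\notin\phi([1,2])$, then $A_0f(x)$
equals $0$ or $(S_1-S_0)f(x)$. On any sphere $|x|=r$, $A_0f$ coincides with
$g=m_r(|D_x|)f$ for some $|m_r|\le\one_{[1,2]}$. Integrating along rays,
\[
r^{d-1}\int_{\mathbb{S}^{d-1}}|g(r\theta)|^2d\theta
\le2\int_{|x|>r}|g||\nabla g|\,dx\le4\|f\|^2 .
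\]
As $\phi([1,2])$ has length $\lesssim N$, we get $\|A_0\|^2\lesssim1+N$. From
now on we may assume $N\ge N_0$, where $N_0=N_0(d,K)\ge1$ is large.

Let $Y$ run over an orthonormal basis of spherical harmonics. The space
$L^2(\R^d)$ is the orthogonal sum of the spaces
\[
L^2_Y=\big\{r^{-\frac{d-1}2}y(r)Y(\theta):y\in L^2(]0,\infty[)\big\},
\]
and each is invariant under the Fourier transform \cite[Chapter IV]{SW}. For
$d=1$ these are the even and the odd functions. Radial Fourier multipliers
therefore preserve $L^2_Y$. On each sphere $A_0$ acts as such a multiplier, so
it preserves the angular factor $Y$. It thus suffices to prove \eqref{eq_goal}
on each $L^2_Y$, uniformly in $Y$. (One passes from finite sums to general $f$
by Fatou's lemma, since $A_0:L^2\to L^\infty$ is continuous.)

Fix $Y$, of degree $n$, and identify $L^2_Y$ with $L^2(]0,\infty[)$. The
restriction of the self-adjoint operator $-\Delta$ to $L^2_Y$ becomes
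\[
H=-\partial_r^2+V(r),\qquad V(r)=\frac{\mu}{r^2},\qquad
\mu=\Big(n+\frac d2-1\Big)^2-\frac14\ge-\frac14 .
\]
Its domain $D(H)=L^2_Y\cap W^{2,2}(\R^d)$ is stable under multiplication by
smooth functions of $r$ that are constant near $0$ and near $\infty$.

\subsection{Choice of rectangles}

Set
\[
q(\rho)=\rho^2-V(\phi(\rho)),\qquad\rho\in[\tfrac12,4].
\]
This is the squared radial momentum at frequency $\rho$ and radius $\phi(\rho)$.
We claim that
\begin{equation}\label{eq_q}
\text{either }\ q\le0\ \text{ on }[\tfrac12,4],\quad\text{or }\
|q|+|q'|\lesssim1\ \text{ on }[\tfrac12,4].
\end{equation}
Indeed, by \eqref{eq_phi} the function $W=\mu/\phi^2$ satisfies $W\ge-C$ and
$|W'|\lesssim|W|$. If $q>0$ at some point, then $|W|\lesssim1$ at that point.
Gr\"onwall's inequality then gives $|W|+|W'|\lesssim1$ on the whole interval.
In both cases of \eqref{eq_q}, $q_+$ is bounded and Lipschitz, with uniform
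constants.

Starting from $\rho_0=1$, and as long as $\rho_j<2$, define
\begin{gather*}
\kappa_j=\big(q_+(\rho_j)+N^{-2/3}\big)^{1/2},\qquad
h_j=(\kappa_j/N)^{1/2},\\
\ell_j=Nh_j,\qquad\rho_{j+1}=\rho_j+h_j .
\end{gather*}
We have $N^{-2/3}\le h_j\lesssim N^{-1/2}$. So the process stops after finitely
many steps, and $h_j\le\frac12$ if $N_0$ is large. From the definitions and
$N\kappa_j^3\ge1$,
\begin{equation}\label{eq_scales}
h_j\ell_j=\kappa_j,\qquad\ell_j^{-2}\le h_j\le\kappa_j^2 .
\end{equation}
The rectangles $I_j\times J_j$ and their enlargements are given by
\[
J_j=[\rho_j,\rho_{j+1}[,\quad J_j^*=[\rho_j-h_j,\rho_{j+1}+h_j],\quad
I_j=\phi(J_j),\quad I_j^*=\phi(J_j^*).
\]
The $J_j$ are disjoint and cover $[1,2[$, the $I_j$ are disjoint, and
$J_j^*\subset[\frac12,4]$. By \eqref{eq_phi}, $I_j$ and both components of
$I_j^*\setminus I_j$ have length $\sim\ell_j$.

\begin{lemma}\label{lem_sum}
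For all $\rho\ge0$,
\[
\sum_j\Big(1+\frac{|\rho-\rho_j|}{h_j}\Big)^{-2}\lesssim1 .
\]
In particular $\sum_j\one_{J_j^*}\lesssim1$, and hence
$\sum_j\one_{I_j^*}\lesssim1$.
\end{lemma}

\begin{proof}
Since $h_j^4=N^{-2}(q_+(\rho_j)+N^{-2/3})$ and $q_+$ is Lipschitz,
\[
|h_{j+1}^3-h_j^3|\le h_j^{-1}|h_{j+1}^4-h_j^4|\lesssim N^{-2}.
\]
As $N^{-2}\le h_i^3$, it follows that $h_j^3\lesssim(1+|i-j|)h_i^3$ for all
$i,j$. Let $J_k$ be an interval of the partition nearest to $\rho$. Each $J_i$
with $i$ strictly between $j$ and $k$ lies between $\rho_j$ and $\rho$, and has
length $\gtrsim(1+|j-k|)^{-1/3}h_j$. Therefore
$1+|\rho-\rho_j|/h_j\gtrsim(1+|j-k|)^{2/3}$, and the sum is
$\lesssim\sum_j(1+|j-k|)^{-4/3}\lesssim1$.
\end{proof}

\subsection{Study of one rectangle}

Call a real function $w\in C^\infty(]0,\infty[)$ \emph{adapted} to $I_j^*$ if
$w'$ is supported in $I_j^*$ and $|w^{(m)}|\lesssim\ell_j^{-m}$ for $m=0,1,2$.
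For $y\in D(H)$ put
\[
M_j(y)=\|y\|+h_j^{-1}\|(H-\rho_j^2)y\|_{L^2(I_j^*)} .
\]

\begin{lemma}\label{lem_local}
For $y\in D(H)$ and $w$ adapted to $I_j^*$,
\begin{align}
\|[H,w]y\|&\lesssim h_j\,M_j(y),\label{eq_commutator}\\
\sup_{I_j}|y|&\lesssim\ell_j^{-1/2}M_j(y).\label{eq_sup}
\end{align}
\end{lemma}

\begin{proof}
Write $h,\ell,\kappa,M$ for $h_j,\ell_j,\kappa_j,M_j(y)$. For
$r=\phi(\rho)\in I_j^*$ we have
\begin{equation}\label{eq_potential}
\rho_j^2-V(r)=q(\rho)+O(h)\le q_+(\rho_j)+Ch\lesssim\kappa^2 .
\end{equation}
Let $\psi$ be real, smooth and supported in $I_j^*$, with
$|\psi|+\ell|\psi'|\lesssim1$. An integration by parts, followed by
\eqref{eq_potential} and \eqref{eq_scales}, gives the local energy inequality
\begin{equation}\label{eq_energy}
\begin{aligned}
\|(\psi y)'\|^2
&=\Real\int\psi^2\,\bar y\,(H-\rho_j^2)y\,dr
+\int\big((\rho_j^2-V)\psi^2+\psi'^2\big)|y|^2dr\\
&\lesssim(h+\kappa^2+\ell^{-2})M^2\lesssim\kappa^2M^2 .
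\end{aligned}
\end{equation}
Now $[H,w]y=w''y-2(w'y)'$. Taking $\psi=\ell w'$, we find
$\|[H,w]y\|\lesssim(\ell^{-2}+\kappa/\ell)M$. By \eqref{eq_scales} this is
\eqref{eq_commutator}.

For \eqref{eq_sup}, choose an adapted $w$ supported in $I_j^*$ and equal to $1$
on $I_j$. Set $v=wy$ and $q_j=q(\rho_j)$.

If $q_j\le N^{-2/3}$, then $\kappa\ell=(N\kappa^3)^{1/2}\lesssim1$. By
\eqref{eq_energy} with $\psi=w$,
\[
\sup|v|\lesssim\ell^{1/2}\|v'\|\lesssim\ell^{1/2}\kappa M\lesssim\ell^{-1/2}M .
\]

If $q_j>N^{-2/3}$, then $q_j\sim\kappa^2$ and the second case of \eqref{eq_q}
holds. The equality in \eqref{eq_potential} then shows that
$|\rho_j^2-V-q_j|\lesssim h$ on $I_j^*$. Together with \eqref{eq_commutator},
this implies that
\[
g:=-v''-q_jv=w(H-\rho_j^2)y+[H,w]y+(\rho_j^2-V-q_j)wy
\]
satisfies $\|g\|\lesssim hM$. Since $v$ and $g$ are supported in $I_j^*$,
variation of constants yields
\[
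|v(r)|=\bigg|\int_0^r\frac{\sin(\sqrt{q_j}\,(r-s))}{\sqrt{q_j}}\,g(s)\,ds\bigg|
\lesssim\kappa^{-1}\ell^{1/2}hM=\ell^{-1/2}M .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_bound}}

Let $\Pi_j=\one_{J_j}(|D_x|)$. Since the $J_j$ cover $[1,2[$, \eqref{eq_goal}
follows from a bound for $\sum_jA\Pi_j$ on $L^2_Y$. Choose $w_j$ adapted to
$I_j^*$, with values in $[0,1]$, equal to $0$ to the left of $I_j$ and to $1$ to
the right of $I_j$. We split
\[
\sum_jA\Pi_j=\sum_j(A-w_j)\Pi_j+\sum_jw_j\Pi_j .
\]

\emph{The first sum.} For fixed $r$, the value of $(A-w_j)\Pi_jf$ at $r$ is
$y(r)$, where
\[
y=m(|D_x|)\Pi_jf,\qquad m(\rho)=\one_{r>\phi(\rho)}-w_j(r).
\]
If $r\notin\overline{I_j}$, then $m$ vanishes on $J_j$ and $y=0$. In any case
$|m|\le1$ and $|\rho^2-\rho_j^2|\lesssim h_j$ on $J_j$, so
$M_j(y)\lesssim\|\Pi_jf\|$. By \eqref{eq_sup},
\[
|(A-w_j)\Pi_jf|\lesssim\ell_j^{-1/2}\|\Pi_jf\|\,\one_{I_j}
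\qquad\text{almost everywhere.}
\]
The $I_j$ are disjoint and have length $\sim\ell_j$. Hence
\[
\Big\|\sum_j(A-w_j)\Pi_jf\Big\|^2\lesssim\sum_j\|\Pi_jf\|^2\le\|f\|^2 .
\]

\emph{The second sum.} We bound its adjoint $\sum_j\Pi_jw_j$. Put
$z_j=\rho_j^2+ih_j$ and $y_j=(H-z_j)^{-1}f$. Then
\begin{equation}\label{eq_resolvent}
w_jf=(H-z_j)(w_jy_j)-[H,w_j]y_j .
\end{equation}
We have $\|\Pi_j(H-z_j)\|\lesssim h_j$ and $(H-\rho_j^2)y_j=f+ih_jy_j$. So
\eqref{eq_commutator} gives
\[
\|\Pi_jw_jf\|\lesssim h_jM_j(y_j)\lesssim h_j\|y_j\|+\|f\|_{L^2(I_j^*)} .
\]
By orthogonality of the $\Pi_j$ and Plancherel's theorem,
\[
\Big\|\sum_j\Pi_jw_jf\Big\|^2\lesssim
\bigg(\sup_{\rho\ge0}\sum_j\frac{h_j^2}{h_j^2+(\rho^2-\rho_j^2)^2}
+\sup_{r>0}\sum_j\one_{I_j^*}(r)\bigg)\|f\|^2 .
\]
Since $|\rho^2-\rho_j^2|\ge|\rho-\rho_j|$, Lemma \ref{lem_sum} bounds both
suprema. This proves \eqref{eq_goal}, and with it Theorem \ref{thm_bound}. \qed

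\section{Limit of the truncated energy}\label{sect_limit}

It remains to compute the limits for regular data.

\begin{proposition}\label{prop_limit}
The conclusions of Theorem \ref{thm_main} hold as $t\to+\infty$ when
$\hat u_0\in C_c^\infty(\R^d\setminus\{0\})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_bound}, the maps
$u_0\mapsto E_{\chi,\delta}(u_0,t)^{1/2}$ are seminorms bounded by $C\|u_0\|$,
uniformly in $t$. Formula (ii) for regular data then forces $G_\chi\le C^2$. So
the three right-hand sides are continuous on $L^2$, and the limits at $+\infty$
extend to all $u_0$ by density.

The symbol is real and $a_{\chi,\delta}(-t,x,\xi)=a_{\chi,\delta}(t,x,-\xi)$.
Complex conjugation therefore gives
$E_{\chi,\delta}(u_0,-t)=E_{\chi,\delta}(\bar u_0,t)$. As
$|\widehat{\bar u_0}(\xi)|=|\hat u_0(-\xi)|$, the limits at $-\infty$ follow.
\end{proof}

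We now prove Proposition \ref{prop_limit}. Let $\delta<\frac12$, and fix a
compact neighbourhood $\mathcal K\subset\R^d\setminus\{0\}$ of the support of
$\hat u_0$. Below, $t$ is large, and all estimates are uniform in $t$ and in
$\eta\in\mathcal K$.

For $\eta=\rho\omega$ with $|\omega|=1$, write $z\in\R^d$ as $z=s\omega+z'$ with
$z'\cdot\omega=0$. The Hessian $Q=Q(\eta)$ of $P$ at $\eta$ is given by
\begin{equation}\label{eq_hessian}
Qz=P''(\rho)\,s\omega+\rho^{-1}P'(\rho)\,z' .
\end{equation}
By \eqref{hyp}, $\nabla P$ is a diffeomorphism of $\R^d\setminus\{0\}$ onto an
open set. If $a_{\chi,\delta}(t,x,\xi)\hat u_0(\xi)\neq0$, then
$|x/t+\nabla P(\xi)|\lesssim t^{\delta-1/2}$, which tends to $0$. Consequently
\[
x=-t\nabla P(\eta)\quad\text{for some }\eta\in\mathcal K\text{ with }
|\xi-\eta|\lesssim t^{\delta-1/2}.
\]
We use $\eta$ as a variable in place of $x$. The condition $|x|>tP'(|\xi|)$
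becomes $\sigma(|\xi|-|\eta|)<0$.

To flatten this boundary, set
\[
\Xi(z)=(\rho+s)\frac{\eta+z'}{|\eta+z'|}.
\]
Then $\Xi(0)=\eta$ and $d\Xi(0)=\mathrm{Id}$. On a small ball around $0$, of
radius independent of $\eta\in\mathcal K$, $\Xi$ is a diffeomorphism and
$|\Xi(z)|-|\eta|=s$. On this ball define the smooth functions
\begin{align*}
\Phi(z)&=P(\Xi(z))-P(\eta)-\nabla P(\eta)\cdot(\Xi(z)-\eta)
=\tfrac12Qz\cdot z+O(|z|^3),\\
g(z)&=\nabla P(\Xi(z))-\nabla P(\eta)=Qz+O(|z|^2),\\
\beta(z)&=\hat u_0(\Xi(z))\,|\det d\Xi(z)|=\hat u_0(\eta)+O(|z|).
\end{align*}
The substitutions $x=-t\nabla P(\eta)$ and $\xi=\Xi(z/\sqrt t)$ give the exact
formula
\begin{equation}\label{eq_formula}
\begin{gathered}
E_{\chi,\delta}(u_0,t)=\frac1{(2\pi)^{2d}}
\int_{\mathcal K}|F_t(\eta)|^2\,|\det Q|\,d\eta,\\
F_t(\eta)=\int_{\sigma s<0}e^{i\Phi_t(z)}b_t(z)\,dz,
\end{gathered}
\end{equation}
where
\[
\Phi_t(z)=t\,\Phi(z/\sqrt t),\qquad
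b_t(z)=\chi\big(t^{\frac12-\delta}g(z/\sqrt t)\big)\,\beta(z/\sqrt t).
\]
The amplitude $b_t$, extended by zero, is smooth, bounded, and supported in
$|z|\lesssim t^\delta$. As $t\to+\infty$, $\Phi_t$ tends to
$\Phi_\infty(z)=\frac12Qz\cdot z$, locally uniformly with all derivatives.

\subsection{Super-critical case \texorpdfstring{$0<\delta<\frac12$}{0<delta<1/2}}

We integrate by parts along the vector field
\[
X=\sigma s\,\partial_s+z'\cdot\nabla_{z'} .
\]
It is tangent to the hyperplane $s=0$, so no boundary term arises. By
\eqref{eq_hessian},
\[
X\Phi=|P''(\rho)|s^2+\rho^{-1}P'(\rho)|z'|^2+O(|z|^3),
\]
and $X\Phi_t(z)=t\,(X\Phi)(z/\sqrt t)$. On the region
$|z|\lesssim t^\delta=o(\sqrt t)$, Taylor's formula therefore gives
\begin{equation}\label{eq_phase}
1+X\Phi_t\gtrsim\langle z\rangle^2,\qquad
|\partial^\alpha(X\Phi_t)|\le C_\alpha\langle z\rangle^{2-|\alpha|}.
\end{equation}
A derivative of order $m\ge1$ of $t^{\frac12-\delta}g(z/\sqrt t)$ is
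$O(t^{\frac12-\delta-\frac m2})$, and one of $\beta(z/\sqrt t)$ is
$O(t^{-\frac m2})$. Both are $O(t^{-\delta m})$. Since
$\langle z\rangle\lesssim t^\delta$ on the support of $b_t$,
\begin{equation}\label{eq_amplitude}
|\partial^\alpha b_t|\le C_\alpha\langle z\rangle^{-|\alpha|}.
\end{equation}
Moreover $b_t$ tends to the constant $\chi(0)\hat u_0(\eta)=\hat u_0(\eta)$,
locally uniformly with all derivatives.

We have $(1-iX)e^{i\Phi_t}=(1+X\Phi_t)e^{i\Phi_t}$. Integrating by parts $d$
times,
\[
F_t(\eta)=\int_{\sigma s<0}e^{i\Phi_t}\,T_t^d\,b_t\,dz,\qquad
T_tb=(1+iX+i\operatorname{div}X)\Big(\frac{b}{1+X\Phi_t}\Big).
\]
The coefficients of $X$ are linear. So by \eqref{eq_phase}, each application of
$T_t$ improves the bounds \eqref{eq_amplitude} by a factor
$\langle z\rangle^{-2}$. Thus $|T_t^db_t|\lesssim\langle z\rangle^{-2d}$, which
is integrable. It follows that $F_t$ is uniformly bounded, and by dominated
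convergence
\[
\begin{aligned}
\lim_{t\to+\infty}F_t(\eta)
&=\hat u_0(\eta)\int_{\sigma s<0}e^{i\Phi_\infty}\,T_\infty^d1\,dz\\
&=\hat u_0(\eta)\lim_{\varepsilon\to0+}
\int_{\sigma s<0}e^{\frac i2Qz\cdot z-\varepsilon|z|^2}dz .
\end{aligned}
\]
For the second equality, repeat the argument with the phase $\Phi_\infty$ and
the amplitudes $e^{-\varepsilon|z|^2}$. These satisfy \eqref{eq_amplitude}
uniformly for $0<\varepsilon\le1$, and tend to $1$.

The last integrand is even in $s$. The integral is therefore half of the
Gaussian integral over $\R^d$, whose modulus tends to
$(2\pi)^{d/2}|\det Q|^{-1/2}$. Dominated convergence in \eqref{eq_formula} now
gives
\[
\lim_{t\to+\infty}E_{\chi,\delta}(u_0,t)
=\frac14\,\frac1{(2\pi)^d}\int|\hat u_0(\eta)|^2d\eta=\frac14\|u_0\|^2,
\]
which is (iii).

\subsection{Sub-critical and critical cases \texorpdfstring{$\delta\le0$}{delta<=0}}

The size of the support of $b_t$ gives $|F_t|\lesssim t^{d\delta}$. For
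$\delta<0$ this proves (i).

For $\delta=0$, the $b_t$ are supported in a fixed ball, so
\[
\lim_{t\to+\infty}F_t(\eta)
=\hat u_0(\eta)\int_{\sigma s<0}e^{\frac i2Qz\cdot z}\chi(Qz)\,dz .
\]
Substitute $s=-\sigma r/\sqrt{|P''(\rho)|}$ and
$z'=y/\sqrt{\rho^{-1}P'(\rho)}$. The domain becomes $r>0$, we have
$dz=|\det Q|^{-1/2}dy\,dr$, and by \eqref{eq_hessian}
\[
Qz\cdot z=\sigma r^2+|y|^2,\qquad
Qz=-\sqrt{|P''(\rho)|}\,r\omega+\sqrt{\rho^{-1}P'(\rho)}\,y .
\]
Hence $|F_t(\eta)|^2|\det Q|$ tends boundedly to
$(2\pi)^dG_\chi(\rho,-\omega)|\hat u_0(\rho\omega)|^2$. Inserting this in
\eqref{eq_formula} gives (ii), and completes the proof of Proposition
\ref{prop_limit}. \qed

\end{document}
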